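# The High-SNR Capacity Region of the Oversampled One-Bit MIMO Downlink

Claude

*Autonomous unpublished manuscript*

**Abstract.** Precoders for base stations with one-bit digital-to-analog converters (DACs) saturate at high signal-to-noise ratio (SNR). Existing analyses describe this effect for particular precoders on random channels. We study the best possible precoder on an arbitrary channel, when the DACs run at $\lambda$ times the Nyquist rate. For every multipath channel and all numbers of antennas and users, we determine the limit of the capacity region per DAC sample as $\lambda\to\infty$ and $\log(\mathrm{SNR})/(2\lambda)\to c$. On a flat channel the answer is single-letter: a group of users with channel matrix $\mathbf H$ is limited exactly by the minimum of $c\dim\mathcal V+H(\mathbf H\mathbf x \bmod \mathcal V)$ over linear subspaces $\mathcal V$. For almost every channel, the region is that of the unquantized system, cut only by the requirement that $N$ DACs emit at most $N$ bits per sample. For these channels we also find the threshold for vanishing bit error rate under uncoded symbol-level precoding. The proof uses an entropy-growth argument of the kind developed for self-similar measures.

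## I. Introduction

A base station (BS) that drives each antenna with a one-bit DAC is cheap and power efficient, but it can transmit only vertices of a cube. Wu, Ma, Liu and Clerckx [1] quantified the consequence for a precoder that solves a convex relaxation and then takes signs. On a real Gaussian channel at the Nyquist rate, its distortion persists as the noise vanishes, so the error probability has a floor. They leave open the treatment of other channels, complex signals and stronger precoders. One question underlies all three: how much of the loss at high SNR is forced by the hardware, and how much is due to the precoder?

The standard way to obtain accuracy from a one-bit DAC is to clock it faster than the Nyquist rate. With oversampling ratio $\lambda$, a BS with $N$ antennas emits $N\lambda$ bits per Nyquist interval. The users observe only a fraction $1/\lambda$ of its spectrum, mixed by the channel and corrupted by noise. This paper determines, to first order in $\lambda$, how many of these bits can reach each user.

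### A. Related Works

Specific one-bit precoders are analyzed in [1]–[3], and oversampled transmitters in [4], [5]. Capacities with one-bit converters at both ends are studied at the Nyquist rate in [6], [7]. For a single antenna, binary signaling through a filter is treated in [8]–[10] when the switching rate is unlimited. The bounds for intersymbol interference channels in [11], [12] apply at a finite rate, but leave a gap per input sample, which is a first-order gap in our setting. To our knowledge, the capacity region of the oversampled one-bit downlink was not known even to first order.

Sigma-delta modulation reproduces a bandlimited signal with error exponentially small in $\lambda$ [13]. The construction in [14] attains an error of about $2^{-0.102\lambda}$, while counting rules out anything better than $2^{-\lambda}$ [15].

Our proof draws on several ideas from outside communications. Hochman [16], [17] showed that a self-similar measure whose entropy does not grow under convolution must be saturated along a subspace, and we follow that strategy. His inverse theorem is for a fixed dimension. Our dimension is unbounded, so we replace it by a direct argument. Gaussian-smoothed entropy was used in this context by Breuillard and Varjú [18], and the submodularity inequality goes back to Kaimanovich and Vershik [19]. Our treatment of multipath is modeled on Langton's elementary modifications [20].

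### B. Our Contributions

- *Capacity region for every channel.* Theorem 1 gives the limiting region for arbitrary deterministic taps and any finite symmetric transmit alphabet. The formula involves neither noise nor a filter, and it is single-letter for flat channels.
- *Closed form for almost every channel.* Corollary 1 shows that one-bit DACs lose nothing to first order until the sum rate reaches $N$ bits per sample. This covers Gaussian channels with probability one.
- *Threshold for symbol-level precoding.* Theorem 2 gives, to first order, the largest constellation that uncoded precoding supports with vanishing bit error rate.

These are existence results in the limit of large $\lambda$. They do not provide an efficient precoder or the capacity at a fixed $\lambda$.

### C. Organization and Notations

Section II sets up the model, Section III states the main theorem, and Section IV derives its consequences. Section V contains the proof and Section VI concludes. Supporting estimates are in the appendices.

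*Notations:* Logarithms are natural. Entropy and mutual information are $H(\cdot)$ and $I(\cdot\,;\cdot)$. The coset of $\mathbf v$ modulo a subspace $\mathcal V$ is $\mathbf v\bmod\mathcal V$. Intervals of indices consist of integers, and $X_{<n}$ is the part of a sequence before time $n$. A matrix acting on the time index of a vector-valued sequence acts on each coordinate separately. The principal submatrix of $\mathbf A$ on $J$ is $\mathbf A_{JJ}$. Constants $C$ depend only on the fixed data of the statement being proved.

## II. Problem Formulation

### A. System Model

A BS with $N$ antennas serves $K$ single-antenna users. The oversampling ratio is an integer $\lambda\ge2$. As in OFDM, transmission takes place in cyclic blocks of $M$ Nyquist intervals, where $M$ is odd. In each block the BS chooses $\mathbf x_0,\dots,\mathbf x_{\lambda M-1}$ from an alphabet $\mathcal X\subset\mathbb R^N$. One-bit DACs correspond to $\mathcal X=\{-1,1\}^N$. A channel with taps $\mathbf H_0,\dots,\mathbf H_L\in\mathbb R^{K\times N}$ produces
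$$
\mathbf u_j=\sum_{l=0}^L\mathbf H_l\,\mathbf x_{j-l\lambda},\qquad j\in\mathbb Z/\lambda M\mathbb Z. \tag{1}
$$
The channel is *flat* if $L=0$.

Each user applies an ideal low-pass filter and samples at the Nyquist rate. For a sequence $\mathbf v$, let $\mathbf v^{(j)}=(v_{j+t\lambda})_t$, $0\le j<\lambda$, be its polyphase components. Filtering and sampling is the map
$$
\mathbf F\mathbf v=\lambda^{-1/2}\sum_{j=0}^{\lambda-1}\mathbf G_j\mathbf v^{(j)}. \tag{2}
$$
Here $\mathbf G_j$ is the real orthogonal $M\times M$ circulant with frequency response $e^{-\mathrm i\theta j/\lambda}$, $|\theta|<\pi$. Thus $\mathbf F^T\mathbf F$ is the circulant projection onto frequencies of magnitude below $\pi/\lambda$. User $k$ observes
$$
\mathbf y_k=\sqrt\gamma\,\mathbf F(u_{j,k})_j+\mathbf z_k, \tag{3}
$$
where $\gamma$ is the SNR and the $\mathbf z_k\sim\mathcal N(\mathbf 0,\mathbf I_M)$ are independent.

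### B. Capacity Region

**Definition 1.** Regard (1)–(3) as a memoryless broadcast channel whose letters are blocks, with the taps known to all parties. We write $\mathcal C_{\lambda,M}$ for its private-message capacity region divided by $\lambda M$.

Rates are thus measured per DAC sample, and every linear or nonlinear precoder is allowed.

### C. Discussions

Without quantization, a user can receive about $\frac12\log\gamma$ nats per Nyquist interval. One-bit DACs emit $N\lambda\log2$ nats in the same time. The two limits compete when $\log\gamma$ is proportional to $\lambda$, so we study that regime. Factors polynomial in $\lambda$ in the definition of the SNR then have no effect.

## III. Asymptotic Performance Analysis

### A. Assumptions

**Assumption 1.**

(i) The numbers $N,K,L$ and the taps are fixed and arbitrary.

(ii) The alphabet $\mathcal X$ is finite and $\mathcal X=-\mathcal X$.

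(iii) First $M\to\infty$ and then $\lambda\to\infty$, with $\gamma=\gamma_\lambda$ and $\frac{\log\gamma_\lambda}{2\lambda}\to c\in(0,\infty)$.

### B. An Overview of the Analytical Framework

At these SNRs the channel is deterministic to first order. Marton's coding scheme therefore reduces the problem to computing $I(\mathbf x;\mathbf y_{\mathcal A})$ for every group of users $\mathcal A$. The difficulty is the lower bound, which has three steps.

*Step 1: Pass to an auxiliary channel.* Given the past inputs, the information available about the next $m$ samples is controlled by a Gaussian channel that does not depend on $\lambda$.

*Step 2: Analyze the auxiliary channel.* We add to the input an independent signal that barely changes the output entropy, and we choose this signal to carry as much information as possible. The posterior uncertainty that remains in the input can also be added at almost no cost. Many copies of this uncertainty carry $c$ nats for each direction that they span. Maximality shows that the original signal already accounted for those directions.

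*Step 3: Account for multipath.* We apply Step 2 to a sequence of filtered versions of the received signal, each chosen from the subspace found for the previous one.

### C. Main Results

Let $\mathcal A\subseteq\{1,\dots,K\}$ and $T\ge1$. Let $\mathbf H_{\mathcal A,T}$ map $(\mathbf x_0,\dots,\mathbf x_{T-1})$ to
$$
\Big(\sum_{l\le\min(t,L)}\mathbf H_l\mathbf x_{t-l}\Big)_{0\le t<T},
$$
keeping only the rows in $\mathcal A$. Call a subspace of $(\mathbb R^{\mathcal A})^T$ *delay-invariant* if it is mapped into itself by
$$
(\mathbf v_0,\dots,\mathbf v_{T-1})\mapsto(\mathbf 0,\mathbf v_0,\dots,\mathbf v_{T-2}).
$$
For $T=1$ every subspace is delay-invariant. For $\mathbf x$ with law $p$ on $\mathcal X^T$, put
$$
\Phi_T(\mathcal A,p)=\frac1T\min_{\mathcal V\text{ delay-invariant}}\Big\{c\dim\mathcal V+H(\mathbf H_{\mathcal A,T}\mathbf x\bmod\mathcal V)\Big\}. \tag{4}
$$
The minimum is attained because the expression takes finitely many values. Let
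$$
\mathcal R_T=\bigcup_p\Big\{\mathbf R\in\mathbb R_{\ge0}^K:\ \sum_{k\in\mathcal A}R_k\le\Phi_T(\mathcal A,p)\text{ for all }\mathcal A\Big\},
\qquad \mathcal R=\overline{\bigcup_{T\ge1}\mathcal R_T}.
$$

**Theorem 1 (Limiting Capacity Region).** *Under Assumption 1,*
$$
\lim_{\lambda\to\infty}\limsup_{M\to\infty}\,d_{\mathrm H}(\mathcal C_{\lambda,M},\mathcal R)=0,
$$
*where $d_{\mathrm H}$ is the Hausdorff distance. If the channel is flat, then $\mathcal R=\mathcal R_1$.*

*Proof.* See Section V. ∎

**Remark 1.** The proof never uses that a user owns a single row of the taps. Theorem 1 therefore holds for users with several real outputs, with $\mathbf H_{\mathcal A,T}$ formed from all rows owned by $\mathcal A$. This includes complex baseband systems.

### D. A Heuristic Derivation of Theorem 1

Consider a flat channel and a subspace $\mathcal V$. The noiseless output of a group can be described in two parts. Listing its coset modulo $\mathcal V$ at every sample costs $H(\mathbf H_{\mathcal A,1}\mathbf x\bmod\mathcal V)$ nats per sample. After filtering, what remains consists of $\dim\mathcal V$ bandlimited signals. Describing each down to the noise level costs $c$ nats per sample. Theorem 1 asserts that the best description of this type cannot be shortened. In particular, arithmetic relations among the filter coefficients give no further saving.

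### E. Comparison with Sigma-Delta Modulation

Suppose that $K\le N$ and that a zero-forcing precoder is followed by a separate modulator at each antenna. The accuracy proved in [14] then guarantees about $0.102$ bit per sample to each user. Corollary 1 below gives the optimal value, $N/K$ bits per sample once $c$ is large enough. The result of [14] is constructive and holds for every waveform of small amplitude, whereas ours concerns achievable rates.

## IV. Optimal Design Based on Asymptotic Analysis

In this section $\mathcal X=\{-1,1\}^N$.

### A. Generic Channels

Call $\mathbf H_0$ *generic* if, for every $\mathcal A$, the matrix $\mathbf H_{\mathcal A,1}$ is injective on every subspace of dimension at most $|\mathcal A|$ spanned by vectors in $\{-1,0,1\}^N$. This excludes finitely many proper algebraic sets. It therefore holds almost surely whenever $\mathbf H_0$ has a density.

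**Corollary 1.** *If $\mathbf H_0$ is generic and the other taps are arbitrary, then*
$$
\mathcal R=\Big\{\mathbf R:\ 0\le R_k\le c,\quad \sum_kR_k\le N\min(c,\log2)\Big\}. \tag{5}
$$

*Proof.* In (4), take $\mathcal V$ to be the whole space, the range of $\mathbf H_{\mathcal A,T}$, or zero. This gives $\Phi_T\le\min(c|\mathcal A|,cN,N\log2)$.

For the reverse inequality take $T=1$ and $p$ uniform. Suppose that $k=\dim\mathcal V<|\mathcal A|$. By genericity, the vectors of $\{-1,0,1\}^N$ that are mapped into $\mathcal V$ span at most $k$ dimensions. The inputs producing a given coset thus lie in an affine space of dimension at most $k$, which contains at most $2^k$ vertices of the cube. The expression in (4) is at least
$$
ck+(N-k)_+\log2\ge N\min(c,\log 2).
$$
If $k=|\mathcal A|$, it equals $c|\mathcal A|$. ∎

For $K\le N$, delivering $b$ bits per Nyquist interval to each user therefore requires $\lambda=(1+o(1))Kb/N$ as $b\to\infty$, and this suffices when the SNR supports the rate.

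**Remark 2.** Intermediate subspaces do matter. Take a flat channel with $N\ge3$ and rows $\mathbf h$ and $\mathbf h+\mathbf e_1$, where $1,h_1,\dots,h_N$ are rationally independent. The difference of the two noiseless outputs is a single DAC bit. Under uniform inputs, every nonzero linear combination of them has entropy at least $\log2$. The region is therefore given by $R_1,R_2\le c$ and $R_1+R_2\le\min(c+\log2,\,N\log2)$.

### B. Uncoded Symbol-Level Precoding

Suppose that in each block every user is sent $M$ Gray-labeled $2^b$-PAM symbols, formed from independent uniform bits. User $k$ applies the saturating uniform quantizer with $2^b$ cells on $[-1,1]$ to each entry of $\mathbf y_k/\sqrt{\gamma\lambda}$. Let $\mathrm{BER}^*$ be the smallest average bit error rate over all maps from the data of one block to $\mathcal X^{\lambda M}$.

**Theorem 2 (Threshold for Symbol-Level Precoding).** *Let Assumption 1 hold, let $K\le N$, and let $\mathbf H_0$ be generic. Suppose that $(b\log2)/\lambda\to\varrho>0$, and put $\varrho_*=\min(c,\frac NK\log2)$. If $\varrho<\varrho_*$, then $\mathrm{BER}^*\to0$. If $\varrho>\varrho_*$, then $\mathrm{BER}^*$ stays bounded away from zero.*

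*Proof.* See Appendix D. ∎

Since $b$ grows, this does not imply a vanishing symbol error probability.

## V. Proof of Theorem 1

We repeatedly use the following estimation fact. Let $Y=\mathbf AX+Z$, where $Z$ is centered and independent of $X$, and both have second-moment matrices at most $\kappa\mathbf I$. Direct calculation shows that $\hat X=(\mathbf I+\mathbf A^T\mathbf A)^{-1}\mathbf A^TY$ satisfies
$$
\mathbb E(X-\hat X)(X-\hat X)^T\preceq\kappa(\mathbf I+\mathbf A^T\mathbf A)^{-1}. \tag{6}
$$

### A. Auxiliary Channel

Let
$$
\Theta(z)=\exp\Big(-c\,\frac{1+z}{1-z}\Big)=\sum_{j\ge0}\theta_jz^j,
$$
and let $\boldsymbol\Theta_m$ be the $m\times m$ lower triangular Toeplitz matrix with entries $\theta_{i-j}$. Put
$$
\boldsymbol\Sigma_m=\boldsymbol\Theta_m\boldsymbol\Theta_m^T,\qquad \mathbf Q_m=\boldsymbol\Sigma_m^{-1}-\mathbf I .
$$

**Lemma 1.**

*(i) We have $\mathbf 0\prec\boldsymbol\Sigma_m\preceq\mathbf I$ and $\det\boldsymbol\Sigma_m=e^{-2cm}$. For $n\le m$, the leading $n\times n$ block of $\boldsymbol\Sigma_m$ is $\boldsymbol\Sigma_n$, and the trailing $n\times n$ block of $\mathbf Q_m$ is $\mathbf Q_n$.*

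*(ii) We have $\operatorname{tr}(\mathbf I-\boldsymbol\Sigma_m)\le C\sqrt m$ and $\|\boldsymbol\Sigma_m^{-1}\|\le e^{C_1\sqrt m}$, with constants depending only on $c$.*

*Proof.* See Appendix A. ∎

For a sequence $X=(X_j)_{j\ge0}$ in $\mathbb R^d$, the auxiliary channel returns
$$
\mathsf O_mX=\mathbf Q_m^{1/2}X_{<m}+Z,
$$
with fresh standard Gaussian noise at each use. A linear Gaussian observation depends only on its Gram matrix. By Lemma 1(i), if the first $n$ inputs are known, then $\mathsf O_m$ is equivalent to $\mathsf O_{m-n}$ applied to the rest.

Suppose that, from some observation $\mathcal G$, we can estimate $X_{<n}$ with error matrix at most $\kappa\boldsymbol\Sigma_n$. Compare the law of $\mathsf O_nX$ with the Gaussian law centered at the image of this estimate. This gives
$$
I(X_{<n};\mathsf O_nX\mid\mathcal G)\le\tfrac{d\kappa}2\operatorname{tr}(\mathbf Q_n\boldsymbol\Sigma_n)\le C\kappa\sqrt n. \tag{7}
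$$
In particular, let $X$ have second-moment operator at most $\kappa\mathbf I$, with $\kappa\ge1$. Then (6) and (7) give, for $n\le m$ and any side information $\omega$,
$$
\begin{aligned}
I(X_{<n};\mathsf O_nX\mid\mathsf O_mX,\omega)&\le C\kappa\sqrt n,\\
I(X_{<n};\mathsf O_mX\mid\omega)&\ge I(X_{<n};\mathsf O_nX\mid\omega)-C\kappa\sqrt n.
\end{aligned}\tag{8}
$$

**Definition 2.** A *source* of period $P$ is a sequence $X$ in $\mathbb R^d$ with side information $\omega=(\omega_i)$ such that the pairs $(X_{[iP,(i+1)P)},\omega_i)$ are i.i.d. and each $X_j$ is centered and finitely valued. In a sum or difference of sources, the terms are independent and all side information is kept. We write $\mathsf h_m(X)=I(X;\mathsf O_mX\mid\omega)$, with $\mathsf h_0=0$.

If $P$ divides $n$, the chain rule gives
$$
\mathsf h_m(X)-\mathsf h_{m-n}(X)=I(X_{<n};\mathsf O_mX\mid\omega)\ge\mathsf h_n(X)-O(\sqrt n). \tag{9}
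$$
Also, (8) gives $\mathsf h_m\ge\mathsf h_n-O(\sqrt n)$ for all $m\ge n$. Iterating (9) therefore shows that
$$
\mathcal I(X)=\lim_{m\to\infty}\mathsf h_m(X)/m
$$
exists. It is finite because the source is finitely valued.

The difference $\mathsf h_m(X+S)-\mathsf h_m(X)$ is the information that $\mathsf O_m(X+S)$ carries about $S$. It is nonnegative, and it does not increase when independent noise is added. Hence
$$
0\le\mathcal I(X+S'+S)-\mathcal I(X+S')\le\mathcal I(X+S)-\mathcal I(X). \tag{10}
$$

### B. Analysis of the Auxiliary Channel

Fix a source $\xi$ of period one with finite alphabet $\Xi$. Assume that it is *symmetric*: $(-\xi_0,\varsigma\omega_0)$ has the law of $(\xi_0,\omega_0)$ for some measurable involution $\varsigma$.

**Proposition 1.** *We have*
$$
\mathcal I(\xi)\ge\Psi:=\min_{\mathcal V\subseteq\mathbb R^d}\big\{c\dim\mathcal V+H(\xi_0\bmod\mathcal V\mid\omega_0)\big\}.
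$$

The proof uses two lemmas. The first says that posterior uncertainty can be added cheaply. Let $S$ be a source, let $S'$ be an independent copy, and let $n$ be a multiple of their period. Put
$$
U=\mathsf O_n(\xi+S').
$$
Let $F=F(S,n)$ be the source whose periods are independent copies of $\xi_{<n}$. The side information of each period consists of its copy of $U$ and of the side information of $\xi_{<n}$ and $S'_{<n}$.

**Lemma 2.** *As $n\to\infty$,*
$$
\mathcal I(\xi+S+F)-\mathcal I(\xi+S)\le\mathcal I(S-S')-\mathcal I(S)+o(1).
$$

*Proof.* Put $X=\xi+S$. All informations are conditioned on the side information of $\xi,S,S'$. Implied constants may depend on $S$, but not on $n$ or $m$.

Expand $\mathsf h_{kn}(X+F)-\mathsf h_{kn}(X)$ by the chain rule over the $k$ periods of $F$. In the term for a given period, delete the later periods of $F$, the earlier part of $X$, and the part of $\xi$ in the given period. This removes independent noise, so the term can only increase. The given period of $F$ now takes the place of the deleted part of $\xi$. Shifting it to time zero gives
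$$
\mathsf h_{kn}(X+F)-\mathsf h_{kn}(X)\le\sum_{m\in\{n,2n,\dots,kn\}}I(\xi_{<n};\mathsf O_mX\mid U). \tag{11}
$$

Fix $m$ and write
$$
W=X_{<n},\qquad Y=\mathsf O_mX,\qquad Y_0=\mathsf O_nX,\qquad Y_1=\mathsf O_n(S-S').
$$
Given $W$, the output $Y$ is independent of $(\xi_{<n},U,Y_0)$. Therefore
$$
\begin{aligned}
I(\xi_{<n};Y\mid U)&=I(W;Y\mid U)-I(S_{<n};Y\mid\xi_{<n})\\
&\le I(W;Y\mid Y_0)+I(W;Y_0\mid U)-I(S_{<n};Y\mid\xi_{<n}).
\end{aligned}
$$
We bound these three terms. By (8) and (9),
$$
\begin{aligned}
I(W;Y\mid Y_0)&=I(W;Y)-I(W;Y_0)+I(W;Y_0\mid Y)\\
&\le\mathsf h_m(X)-\mathsf h_{m-n}(X)-\mathsf h_n(X)+O(\sqrt n).
\end{aligned}
$$
Next, $U+Y_1$ equals $\mathbf Q_n^{1/2}W$ plus independent noise of variance two. By (6) and (7),
$$
I(W;Y_0\mid U)\le I(W,U;Y_1)+I(W;Y_0\mid U,Y_1)\le\mathsf h_n(S-S')+O(\sqrt n).
$$
Finally, (8) applied to $X$ with $\xi_{<n}$ removed gives
$$
I(S_{<n};Y\mid\xi_{<n})\ge\mathsf h_n(S)-O(\sqrt n).
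$$

The sum in (11) now telescopes. Dividing by $kn$ and letting $k\to\infty$ bounds the left side of the lemma by
$$
\mathcal I(X)-\frac{\mathsf h_n(X)}n+\frac{\mathsf h_n(S-S')-\mathsf h_n(S)}n+O(n^{-1/2}).
$$
Let $n\to\infty$. ∎

The second lemma says that repeated addition fills every uncertain direction. Let $F$ be any source of period $n$ whose values $F_j$ are i.i.d. copies of $\xi_0$, with arbitrary side information. Let $\pi_j$ be the conditional law of $F_j$ given $F_{<j}$ and the side information. For $\eta\in(0,1)$ define the deterministic subspaces
$$
\mathcal V_j=\operatorname{span}\{a-a':\ a,a'\in\Xi,\ \mathbb E\min(\pi_j(a),\pi_j(a'))\ge\eta\},
\qquad \bar k=\frac1n\sum_{j<n}\dim\mathcal V_j. \tag{12}
$$

**Lemma 3.** *For every $\epsilon\in(0,\frac12)$ there is an integer $\ell$ such that, for every such $F$, independent copies $F^1,\dots,F^\ell$ satisfy*
$$
\mathcal I(F^1+\dots+F^\ell)\ge c\bar k-C_\eta\epsilon .
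$$
*Here $\ell$ depends only on $c$ and $\epsilon$, and $C_\eta$ depends only on $\eta$, $d$ and $\Xi$.*

*Proof.* See Appendix C. ∎

*Proof of Proposition 1.* Define the cost of a source by $\Gamma(S)=\mathcal I(\xi+S)-\mathcal I(\xi)$. By (10), cost is nonnegative and subadditive. The symmetry of $\xi$ gives $\Gamma(-S)=\Gamma(S)$. Let
$$
\sigma(\tau)=\sup\{\mathcal I(S):\Gamma(S)\le\tau\},\qquad \sigma_*=\lim_{\tau\downarrow0}\sigma(\tau).
$$
The function $\sigma$ is nondecreasing and satisfies $0\le\sigma(\tau)\le\mathcal I(\xi)+\tau$.

Fix $\eta$ and $\epsilon$, and take $\ell$ from Lemma 3. For $\tau>0$, choose $S$ with $\Gamma(S)\le\tau$ and $\mathcal I(S)\ge\sigma_*-\tau$. Since $\Gamma(S-S')\le2\tau$, Lemma 2 shows that for large $n$ the source $F=F(S,n)$ satisfies
$$
\Gamma(F)\le\mathcal I(\xi+S+F)-\mathcal I(\xi)\le\tau':=\sigma(2\tau)-\sigma_*+3\tau .
$$
Note that $\tau'\to0$ as $\tau\to0$. The sum of $\ell$ copies of $F$ has cost at most $\ell\tau'$, so Lemma 3 gives
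$$
c\bar k\le\sigma(\ell\tau')+C_\eta\epsilon. \tag{13}
$$

Let $\hat a$ maximize $\pi_j$. On the event $\hat a=a'$ we have $\pi_j(a)=\min(\pi_j(a),\pi_j(a'))$. By (12),
$$
\mathbb P(\xi_j-\hat a\notin\mathcal V_j)\le|\Xi|^2\eta .
$$
Write $\omega$ for the side information of $\xi$ and $S'$. Fano's inequality gives
$$
H(\xi_j\bmod\mathcal V_j\mid\xi_{<j},U,\omega)\le\psi(\eta),
$$
where $\psi$ depends only on $|\Xi|$ and tends to zero with $\eta$. Consequently,
$$
I(\xi_j;U\mid\xi_{<j},\omega)\ge H(\xi_0\bmod\mathcal V_j\mid\omega_0)-\psi(\eta)\ge\Psi-c\dim\mathcal V_j-\psi(\eta).
$$
Averaging over $j<n$, with $n$ large, yields
$$
\Psi-c\bar k-\psi(\eta)\le\frac{\mathsf h_n(\xi+S)-\mathsf h_n(S)}n\le\mathcal I(\xi)-\sigma_*+3\tau. \tag{14}
$$
Adding (13) and (14), we obtain
$$
\Psi\le\mathcal I(\xi)+\sigma(\ell\tau')-\sigma_*+3\tau+C_\eta\epsilon+\psi(\eta).
$$
Let $\tau\to0$, then $\epsilon\to0$, and then $\eta\to0$. ∎

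### C. Return to the Oversampled Channel

Call a stationary process $v=(v_t)_{t\in\mathbb Z}$ in $\mathbb R^d$ *admissible* if it is finitely valued, has the same law as $-v$, and has a bounded covariance operator. Let $\tilde v$ be the sequence whose $\lambda$ polyphase components are independent copies of $v$. Define
$$
\mathcal J(v)=\inf_{(\gamma_\lambda)}\ \liminf_{\lambda\to\infty}\liminf_{M\to\infty}\frac1{\lambda M}I\big(\tilde v;\sqrt{\gamma_\lambda}\,\mathbf F\tilde v_{[0,\lambda M)}+Z\big).
$$
The infimum is over all sequences satisfying Assumption 1(iii) with the given $c$.

Changing $O(\lambda)$ input samples by amounts from a fixed finite set changes the mutual information by $O(\lambda)$, since the changes can be revealed at that cost in entropy. Cyclic wrap-around therefore has no effect on these limits.

**Proposition 2.** *Every admissible $v$ satisfies*
$$
\mathcal J(v)\ge\min_{\mathcal V\subseteq\mathbb R^d}\big\{c\dim\mathcal V+H(v_0\bmod\mathcal V\mid v_{<0})\big\}.
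$$

*Proof.* Fix $m$. Let $Y$ be the observation, and put $\boldsymbol\Lambda=(\mathbf I+\gamma\mathbf F^T\mathbf F)^{-1}$. Subtract the contribution of $\tilde v_{[0,a)}$ from $Y$ and apply (6). This estimates $\tilde v_{[a,a+m)}$ with error matrix at most $\kappa\mathbf E_a$, where $\kappa$ depends only on $v$. By the Schur complement formula, $\mathbf E_a$ is the covariance of coordinates $[a,a+m)$ of an $\mathcal N(\mathbf 0,\boldsymbol\Lambda)$ vector given coordinates $[0,a)$.

For $a\ge a_0$, conditioning only on the preceding $a_0$ coordinates increases this covariance and makes it independent of $a$. As $M\to\infty$, the relevant entries of $\boldsymbol\Lambda$ converge to the covariances of the stationary sequence with spectral density
$$
w_\lambda(\theta)=(1+\gamma\mathbf 1_{\{|\theta|<\pi/\lambda\}})^{-1}.
$$
As $a_0\to\infty$, the conditional covariance tends to the prediction error matrix given the infinite past. By the Wold–Kolmogorov formula [24], this is $\mathbf B\mathbf B^T$, where $\mathbf B$ is the $m\times m$ lower triangular Toeplitz matrix of the outer function
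$$
\exp\Big(\frac1{4\pi}\int_{-\pi}^{\pi}\frac{e^{\mathrm i\theta}+z}{e^{\mathrm i\theta}-z}\log w_\lambda(\theta)\,d\theta\Big).
$$
As $\lambda\to\infty$, this function converges to $\Theta(z)$ locally uniformly in the unit disc. Hence $\mathbf E_a\preceq2\boldsymbol\Sigma_m$ for large $\lambda$, all $a\ge a_0(\lambda)$ and large $M$.

For $\lambda\ge m$, any $m$ consecutive samples of $\tilde v$ belong to different independent copies of $v$. Together with their pasts, they form $m$ letters of the symmetric source $\xi$ with $(\xi_0,\omega_0)\sim(v_0,v_{<0})$. Thus (7) gives
$$
I(\tilde v_{[a,a+m)};Y\mid\tilde v_{<a})\ge\mathsf h_m(\xi)-C\sqrt m.
$$
Summing over consecutive blocks gives $\mathcal J(v)\ge\mathsf h_m(\xi)/m-C/\sqrt m$. Let $m\to\infty$ and apply Proposition 1. ∎

**Proposition 3.** *For every admissible $u$ and every $n\ge1$, there is a delay-invariant $\mathcal V\subseteq(\mathbb R^d)^n$ such that*
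$$
n\mathcal J(u)\ge c\dim\mathcal V+H(u_{[0,n)}\bmod\mathcal V\mid u_{<0}). \tag{15}
$$

*Proof.* Suppose that $v$ is obtained from $u$ by a matrix filter with finitely many taps. Then $v$ is admissible and $\mathcal J(u)\ge\mathcal J(v)$. To see the inequality, apply the filter cyclically to the observation. It commutes with every $\mathbf G_j$ and amplifies the noise by a bounded factor. Adding independent noise makes the noise white again, and a constant factor in $\gamma$ does not change $c$.

Identify a row vector of Laurent polynomials $\sum_sa_sD^s$ with the linear functional $\sum_sa_su_{-s}$. Then $\mathcal P_0=D\,\mathbb R[D]^d$ consists of the functionals of $u_{<0}$. We construct $\mathbb R[D]$-modules
$$
\mathcal P_i\subseteq\mathcal P_{i+1}\subseteq D^{-1}\mathcal P_i.
$$
Each lies between two free modules of rank $d$, so it is free of rank $d$.

Given $\mathcal P_i$, choose a basis $Db_1,\dots,Db_d$. Let $v$ be the output of the filter with rows $b_1,\dots,b_d$. Its past $v_{<0}$ carries the same information as the functionals in $\mathcal P_i$. Proposition 2 supplies a subspace $\mathcal W_i\subseteq\mathbb R^d$ with
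$$
\mathcal J(u)\ge c\dim\mathcal W_i+H(v_0\bmod\mathcal W_i\mid v_{<0}). \tag{16}
$$
Put
$$
\mathcal P_{i+1}=\mathcal P_i+\Big\{\sum_kw_kb_k:\ \mathbf w\in\mathcal W_i^\perp\Big\}.
$$
This is a module because $D\mathcal P_{i+1}\subseteq\mathcal P_i$. The quotient $\mathcal P_{i+1}/\mathcal P_i$ has real dimension $d-\dim\mathcal W_i$. The entropy in (16) is that of the functionals in $\mathcal P_{i+1}$ given those in $\mathcal P_i$.

The quotient $\mathcal P_n/\mathcal P_0$ is a space of functionals on $(\mathbb R^d)^n$. Let $\mathcal V$ be their common kernel. It is delay-invariant because $D\mathcal P_n\subseteq\mathcal P_n$, and $\dim\mathcal V=\sum_{i<n}\dim\mathcal W_i$. Summing (16) and using the chain rule gives (15). ∎

### D. Achievability

The function $\Phi_T(\mathcal A,p)$ is concave in $p$ and unchanged by $\mathbf x\mapsto-\mathbf x$. We may therefore assume that $p$ is symmetric. Concatenate independent words with law $p$, and shift the result by a uniform offset in $[0,T)$. This gives a stationary process $x$. For each $\mathcal A$, the process $u_t=\sum_l\mathbf H_lx_{t-l}$, restricted to the rows in $\mathcal A$, is admissible. We claim that
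$$
\mathcal J(u)\ge\Phi_T(\mathcal A,p). \tag{17}
$$

Take $\mathcal V$ from Proposition 3. Condition on the offset and on $x_{<0}$, which can only reduce the entropy in (15). The interval $[0,n)$ contains at least $n/T-2$ complete words. For a word occupying the interval $E$, let $\mathcal V_E$ consist of the restrictions to $E$ of the vectors in $\mathcal V$ that vanish before $E$. These spaces are delay-invariant, and $\sum_E\dim\mathcal V_E\le\dim\mathcal V$.

The inputs before $E$, together with $u_{[0,n)}\bmod\mathcal V$, determine $\mathbf H_{\mathcal A,T}x_E\bmod\mathcal V_E$. Since the words are independent, the chain rule bounds the conditioned entropy below by
$$
\sum_EH(\mathbf H_{\mathcal A,T}x_E\bmod\mathcal V_E).
$$
Thus $n\mathcal J(u)\ge(n-2T)\Phi_T(\mathcal A,p)$. Letting $n\to\infty$ proves (17).

Now use $\lambda$ independent copies of $x$ as the polyphase components of the input. Let $U_k$ be the noiseless part of (3), rounded down entrywise. An integer random variable with bounded second moment has bounded entropy, so $H(U_k\mid\mathbf y_k)\le CM$. The rounding errors are bounded, so $I(\mathbf x;\mathbf y_{\mathcal A}\mid U_{\mathcal A})\le CM$. By (17),
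$$
H(U_{\mathcal A})-\sum_{k\in\mathcal A}H(U_k\mid\mathbf y_k)\ge I(\mathbf x;\mathbf y_{\mathcal A})-CM\ge\lambda M\big(\Phi_T(\mathcal A,p)-o(1)\big). \tag{18}
$$

Marton's inner bound [21], with the multivariate covering lemma [22, Ch. 8], achieves any rates per block whose sum over each nonempty set $\mathcal A$ of active users is below the left side of (18). Hence, for $\mathbf R\in\mathcal R_T$ and $\epsilon>0$, the vector with entries $(R_k-\epsilon)_+$ belongs to $\mathcal C_{\lambda,M}$ for large $\lambda$ and $M$. Compactness of $\mathcal R$ makes this approximation uniform.

### E. Converse

Let $\mathbf R\in\mathcal C_{\lambda,M}$. By Fano's inequality and concavity, there is a single input law such that
$$
\lambda M\sum_{k\in\mathcal A}R_k\le I(\mathbf x;\mathbf y_{\mathcal A})\qquad\text{for all }\mathcal A.
$$
Let $\bar p$ be the average of the laws of its $\lambda$ polyphase components. Fix $\mathcal A$, let $\mathcal V$ attain $\Phi_M(\mathcal A,\bar p)$, and let $\mathbf P$ be the orthogonal projection onto $\mathcal V$. Put $\mathbf w_j=\mathbf H_{\mathcal A,M}\mathbf x^{(j)}$.

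Reveal the last $\lambda L$ inputs and all cosets $\mathbf w_j\bmod\mathcal V$. By concavity of entropy, this costs at most
$$
\lambda L\log|\mathcal X|+\lambda H_{\bar p}(\mathbf H_{\mathcal A,M}\mathbf x\bmod\mathcal V). \tag{19}
$$
Up to a known shift, the output is then $\sqrt{\gamma/\lambda}\sum_j\mathbf G_j\mathbf P\mathbf w_j+\mathbf z$. Its components in $\mathcal V$ and $\mathcal V^\perp$ have independent noises, so we may bound their informations separately.

The signal energy is at most $C\gamma\lambda M$. With $k=\dim\mathcal V$ and $\gamma\ge1$, the component in $\mathcal V$ carries at most
$$
\frac k2\log\Big(1+\frac{C\gamma\lambda M}k\Big)\le\frac k2\log(\gamma\lambda)+CM. \tag{20}
$$

For the other component, let $\mathbf D$ be the cyclic delay. It differs from the truncated delay by a matrix of rank at most $K$. Hence $\dim(\mathcal V+\mathbf D^q\mathcal V)\le\dim\mathcal V+|q|K$ for every integer $q$, and $(\mathbf I-\mathbf P)\mathbf D^q\mathbf P$ has rank at most $|q|K$. Approximating $e^{-\mathrm i\theta j/\lambda}$ in mean square by trigonometric polynomials shows that
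$$
\|(\mathbf I-\mathbf P)\mathbf G_j\mathbf P\|_F^2=o(M)
$$
for fixed $\lambda$, uniformly in $\mathcal V$.

The signal in $\mathcal V^\perp$ is therefore $\mathbf E\mathbf w$, where $\mathbf w=(\mathbf w_j)_j$ and $\|\mathbf E\|_F^2=o(M)$. Let $\mathbf W=\mathbb E\mathbf w\mathbf w^T$. Since $\frac12\log(1+s^2)\le s$ for $s\ge0$, this component carries at most
$$
\tfrac12\log\det(\mathbf I+\mathbf E\mathbf W\mathbf E^T)\le\|\mathbf E\|_F\sqrt{\operatorname{tr}\mathbf W}=o(M). \tag{21}
$$

Adding (19)–(21) gives $\sum_{k\in\mathcal A}R_k\le\Phi_M(\mathcal A,\bar p)+\epsilon_{\lambda,M}$, where $\epsilon_{\lambda,M}\to0$ uniformly in $\mathbf R$. The function $\Phi_M$ is nondecreasing in $\mathcal A$, as one sees by projecting $\mathcal V$ onto fewer users. Hence the vector with entries $(R_k-\epsilon_{\lambda,M})_+$ lies in $\mathcal R_M\subseteq\mathcal R$.

Finally, suppose that the channel is flat. Using product subspaces $\mathcal W\times\dots\times\mathcal W$ in (4) gives $\Phi_T(\mathcal A,p)\le\Phi_1(\mathcal A,p_1)$, where $p_1$ is the average one-letter marginal of $p$. Thus $\mathcal R_T\subseteq\mathcal R_1$. The set $\mathcal R_1$ is closed because $\Phi_1$ is continuous in $p$. This proves Theorem 1. ∎

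## VI. Conclusions and Future Directions

We determined the first-order capacity region of the oversampled one-bit downlink for every multipath channel. For almost every channel, the only first-order cost of one-bit DACs is the number of bits they emit. Three questions remain.

1. **Finite oversampling.** The limit defining $\sigma_*$ gives no rate of convergence. An explicit error term would show how large $\lambda$ must be.
2. **Efficient precoders.** Marton's encoder searches an exponentially large codebook. We do not determine which part of (5) can be reached in polynomial time.
3. **Distortion.** Our results concern rates and bit errors. They do not settle the optimal exponent of the mean square error for prescribed symbols.

## Appendix A: Proof of Lemma 1

The function $\Theta$ is inner, so multiplication by $\Theta$ is an isometry on square-summable power series. Let $\mathcal K\subset\ell^2(\mathbb N_0)$ be the orthogonal complement of its range, and let $\boldsymbol\Pi$ be the projection onto $\mathcal K$. By triangularity, $\boldsymbol\Sigma_m$ is the leading block of $\mathbf I-\boldsymbol\Pi$. Also, $\theta_0=e^{-c}$ and
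$$
\mathbf v^T(\mathbf I+\mathbf Q_m)\mathbf v=\|\boldsymbol\Theta_m^{-1}\mathbf v\|^2,
$$
where $\boldsymbol\Theta_m^{-1}$ is the lower triangular Toeplitz matrix of $1/\Theta$. These facts give (i).

We have $\Pi_{jj}=1-\sum_{i\le j}\theta_i^2$. For $\frac12\le\rho<1$,
$$
(1-\rho^2)\sum_j\Pi_{jj}\rho^{2j}=\int_{-\pi}^\pi\big(1-|\Theta(\rho e^{\mathrm i\theta})|^2\big)\frac{d\theta}{2\pi}
\le\int_{-\pi}^\pi\min\Big(1,\frac{C(1-\rho)}{\theta^2}\Big)d\theta\le C\sqrt{1-\rho}.
$$
Taking $\rho^2=1-1/(2m)$ gives the trace bound. The coefficients of $1/\Theta$ are nonnegative, so $\|\boldsymbol\Theta_m^{-1}\|\le\rho^{-m}/\Theta(\rho)$ for $0<\rho<1$. Taking $\rho=e^{-1/\sqrt m}$ completes (ii). ∎

## Appendix B: A Sparse Set Carrying Almost All the Information

For $J\subseteq[0,m)$ and $j\in J$, define $c_j=c_j(J,m)\ge0$ by
$$
e^{2c_j}=\min\big\{\|\boldsymbol\Theta_m^{-1}\mathbf v\|^2:\ v_j=1,\ \operatorname{supp}\mathbf v\subseteq J\cap[j,m)\big\}. \tag{22}
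$$
Equivalently, $e^{-2c_j}$ is the first diagonal entry of the inverse of the restriction of $\mathbf I+\mathbf Q_m$ to $J\cap[j,m)$. Put $J^c=[0,m)\setminus J$. Gram–Schmidt orthogonalization and Jacobi's identity give
$$
\Delta_m(J):=\sum_{j\in J}c_j=\tfrac12\log\det(\mathbf I+\mathbf Q_m)_{JJ}=cm+\tfrac12\log\det(\boldsymbol\Sigma_m)_{J^cJ^c}\le cm. \tag{23}
$$

**Lemma B.1.** *For every $\epsilon\in(0,\frac12)$ there are $r$ and $B$, depending only on $c$ and $\epsilon$, with the following property. For all large $m$, some union $J\subseteq[0,m)$ of $r$ intervals satisfies*
$$
|J|\le2\epsilon m,\qquad \sum_{j\in J}\min(c_j,B)\ge(c-\epsilon)m .
$$

*Proof.* **Step 1: Polynomial approximation.** The Laguerre functions
$$
\varphi_t(x)=\sqrt2\,e^{-x}\sum_k\binom tk\frac{(-2x)^k}{k!},\qquad t\ge0,
$$
form an orthonormal basis of $L^2(0,\infty)$. Their generating function is
$$
\sum_t\varphi_t(x)z^t=\frac{\sqrt2}{1-z}\exp\Big(-x\,\frac{1+z}{1-z}\Big).
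$$
In this basis, right translation by $c$ is multiplication by $\Theta$. The space $\mathcal K$ therefore corresponds to $L^2(0,c)$. By Cauchy–Schwarz, every $f\in\mathcal K$ has the form
$$
f_t=\sum_k\binom tk\beta_k,\qquad |\beta_k|\le\frac{(2c)^k}{k!}\|f\|.
$$
The space $\mathcal K$ is invariant under the backward shift, so the same holds for $t\mapsto f_{j+t}$. Truncation gives a polynomial $g$ of degree less than $q$, linear in $f$, with $g(0)=f_j$ and
$$
|f_{j+t}-g(t)|\le\|f\|\sum_{k\ge q}\frac{(2cs)^k}{k!^2}\le2\Big(\frac{C_0s}{q^2}\Big)^q\|f\|,\qquad0\le t\le s. \tag{24}
$$
Here $C_0=2ce^2$, and we assume $C_0s/q^2\le\frac12$.

**Step 2: The total information on $J$.** Put $h=\lfloor m/r\rfloor$ and
$$
J=\bigcup_{i=0}^{r-1}\big[m-ih-\lceil\epsilon h\rceil,\ m-ih\big).
$$
For large $m$ we have $|J|\le2\epsilon m$, and each $j\in J^c$ has a whole interval of $J$ inside $(j,j+2h]$. Let $A=8e/\epsilon$ and $q=\lceil\sqrt{4C_0Ah}\rceil$. In that interval choose $q$ equally spaced integers with spacing $\delta\ge\epsilon h/(2q)$. The absolute values of their Lagrange coefficients at $j$ sum to at most
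$$
\sum_{i<q}\frac{(2h/\delta)^{q-1}}{i!\,(q-1-i)!}=\frac{(4h/\delta)^{q-1}}{(q-1)!}\le A^q .
$$
For a unit vector $f\in\mathcal K$, (24) with $s=2h$ now gives $|f_j|\le A^q\|f_J\|+2^{1-q}$. For large $m$, it follows that either $\|f_J\|\ge A^{-2q}$ or $\|f_{J^c}\|\le\frac12$. In both cases $1-\|f_{J^c}\|^2\ge A^{-4q}$.

The norm of $\boldsymbol\Pi_{J^cJ^c}$ is the supremum of $\|f_{J^c}\|^2$ over such $f$. Hence the eigenvalues of $(\boldsymbol\Sigma_m)_{J^cJ^c}$ lie in $[A^{-4q},1]$. On this interval, $-\log x\le8q(1-x)\log A$. Lemma 1(ii) gives
$$
-\log\det(\boldsymbol\Sigma_m)_{J^cJ^c}\le Cq\sqrt m\log A\le C_\epsilon\,m/\sqrt r.
$$
By (23), we can fix $r$ so that $\Delta_m(J)\ge(c-\epsilon/2)m$ for large $m$.

**Step 3: The ends of the intervals carry little information.** Let $E\subseteq[0,m)$ be an interval of length at most $\nu m$. Put $\alpha=\epsilon/(2rC_1)$, and now let $q=\lceil\alpha\sqrt m\rceil$. By (24), the restriction map $\mathcal K\to\mathbb R^E$ is within $2\sqrt m\,(C_0\nu/\alpha^2)^q$ in operator norm of a map of rank at most $q$.

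Fix $\nu\in(0,\epsilon/(2r))$ so small that, for large $m$, all but $q$ eigenvalues of $\boldsymbol\Pi_{EE}$ are at most $e^{-2C_1\sqrt m}$. Since $\mathbf Q_m\preceq e^{C_1\sqrt m}(\mathbf I-\boldsymbol\Sigma_m)$, we get
$$
\Delta_m(E)\le\tfrac q2\log(1+e^{C_1\sqrt m})+o(1)\le C_1\alpha m.
$$
If $j\in E\subseteq J$, then (22) gives $c_j(J,m)\le c_j(E,m)$. The last $t=\lfloor\nu m\rfloor$ positions of the $r$ intervals therefore contribute at most $\epsilon m/2$ to $\Delta_m(J)$ in total.

**Step 4: The remaining terms are bounded.** Write $\phi(s,m)=c_0([0,s],m)$ for $s<m$. By (22), $\phi$ is nonincreasing in $s$ and nondecreasing in $m$. Each remaining position has $[j,j+t]\subseteq J$, so $c_j\le\phi(t,m-j)\le\phi(t,m)$. On the other hand, (23) gives
$$
(t+1)\phi(t,m)\le\sum_{s=0}^t\phi(s,m+s)=\Delta_{m+t}([0,t])\le2cm.
$$
Hence $c_j\le B:=2c/\nu$ at these positions. Together with Steps 2 and 3, this proves the lemma. ∎

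## Appendix C: Proof of Lemma 3

Take $r,B,J$ from Lemma B.1, and let $\ell=\lceil e^{2B}\rceil$. Put $G=F^1+\dots+F^\ell$. The period $n$ is fixed while $m\to\infty$.

For an offset $o\in[0,n)$, let $J_o$ be the union of the periods of $F$ contained in $J+o$. It omits at most $2rn$ points of $J+o$. Let $Y$ be the output of $\mathsf O_{m+o}$ when $G$ is set to zero outside $J_o$. Let $\mathcal G_j$ consist of all side information and all $F^i_{j'}$ with $j'\in J_o$ and $j'<j$. Distinct periods are independent, so
$$
\mathsf h_{m+o}(G)\ge\sum_{j\in J_o}I(F^1_j,\dots,F^\ell_j;Y\mid\mathcal G_j). \tag{25}
$$

Fix $j\in J_o$. Write $k=\dim\mathcal V_j$, $\chi=\min(c_{j-o},B)$ and $\rho=\sqrt\ell\,e^{-\chi}\ge1$. Let $[G_j]=\lfloor G_j/\rho\rfloor\in\mathbb Z^d$. We bound the entropy of $[G_j]$ after and before observing $Y$.

*After observing $Y$.* The unconditional covariance operator of $G$ is at most $C\ell\,\mathbf I$, with $C$ depending only on $\Xi$. Subtract the known past from $Y$, and apply (6) on the index set $(J+o)\cap[j,\infty)$. By Lemma 1(i) and (22), the resulting estimate satisfies
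$$
\mathbb E\|G_j-\hat G_j\|^2\le C\ell e^{-2c_{j-o}}\le C\rho^2.
$$
The integer vector $[G_j]-\lfloor\hat G_j/\rho\rfloor$ has bounded second moment. Therefore
$$
H([G_j]\mid Y,\mathcal G_j)\le C. \tag{26}
$$

*Before observing $Y$.* Choose pairs $(a_s,a_s')$, $1\le s\le k$, as in (12), with linearly independent differences. Given $\mathcal G_j$, the variables $F_j^1,\dots,F_j^\ell$ are independent, and their conditional laws are independent copies of $\pi_j$.

Write each of these laws as a mixture. Component $s$ is uniform on $\{a_s,a_s'\}$ and has weight $\frac2d\min(\pi_j(a_s),\pi_j(a_s'))$. One further component holds the remainder, which is nonnegative because $k\le d$. The number $N_s$ of copies that select component $s$ is binomial, with $\ell$ trials and success probability at least $2\eta/d$.

Condition also on the selected components and on the values drawn from the remainder. Then $G_j$ is a constant plus $\sum_s(a_s-a_s')\zeta_s$, where the $\zeta_s\sim\operatorname{Bin}(N_s,\frac12)$ are independent. By linear independence, a cube of side $\rho\ge1$ confines each $\zeta_s$ to at most $C\rho$ values. Each value has probability at most $(1+N_s)^{-1/2}$. Since $\mathbb E(1+N_s)^{-1}\le d/(2\eta\ell)$, Jensen's inequality gives
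$$
H([G_j]\mid\mathcal G_j)\ge\frac12\sum_s\mathbb E\log(1+N_s)-k\log(C\rho)\ge k\chi-C_\eta. \tag{27}
$$

By (26) and (27), the term for $j$ in (25) is at least $k\chi-C_\eta$. Hence
$$
\frac{\mathsf h_{m+o}(G)}m\ge\frac1m\sum_{j\in J}\dim\mathcal V_{j+o}\,\min(c_j,B)-2C_\eta\epsilon-\frac{2rndB}m.
$$
The sequence $\mathcal V_j$ has period $n$, so averaging over $o$ replaces $\dim\mathcal V_{j+o}$ by $\bar k$. Letting $m\to\infty$ and using Lemma B.1 gives $\mathcal I(G)\ge(c-\epsilon)\bar k-2C_\eta\epsilon$. Since $\bar k\le d$, the lemma follows. ∎

## Appendix D: Proof of Theorem 2

Suppose that $\varrho<\varrho_*$. Let the inputs be i.i.d. uniform, and let $\mathbf w$ collect the $KM$ noiseless decision variables. Each has variance $O(1/\lambda)$.

Apply (18) with $T=1$ and SNR $4^{b-1}/\lambda$, whose exponent is $\varrho$. By the proof of Corollary 1,
$$
H(\lfloor2^{b-1}\mathbf w\rfloor)\ge KMb\log2-o(\lambda M).
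$$
An entry $\lfloor2^{b-1}w\rfloor$ is determined by its Gray label and $\lfloor w\rfloor$, together with $b-1$ further bits when $|w|\ge1$. The variable $\lfloor w\rfloor$ has bounded entropy, and $\mathbb P(|w|\ge1)=O(1/\lambda)$. The $KMb$ noiseless label bits therefore also have entropy $KMb\log2-o(\lambda M)$.

Marton's inequality [23] states that a law on $\{0,1\}^s$ with entropy $s\log2-\delta$ can be coupled to the uniform law with mean Hamming distance at most $\sqrt{s\delta/2}$. Hence the precoder that selects the input whose noiseless labels are closest to the data makes a vanishing fraction of bit errors in the absence of noise.

Since $\varrho<c$, we have $2^b/\sqrt{\gamma\lambda}\to0$. The noise thus moves each decision by at most $1+o(1)$ cells on average. Each step changes one Gray bit, so this adds $O(1/b)$ to the error rate.

Conversely, Fano's inequality gives
$$
KMb\big(\log2-h_2(\mathrm{BER}^*)\big)\le I(\mathbf x;\mathbf y)\le\lambda M\big(\min(Kc,N\log2)+o(1)\big),
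$$
where $h_2$ is the binary entropy in nats. If $\varrho>\varrho_*$, this keeps $\mathrm{BER}^*$ away from zero. ∎
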